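# A short proof of Besov regularity for a widely singular elliptic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1<q<2$, Ambrosio proved Besov estimates for the field $(|\nabla u|-1)_+^{q/2}\nabla u/|\nabla u|$ when $u$ solves the congested traffic equation. We give a short self-contained proof, using one algebraic identity, one test function and one application of Young's inequality. It yields his estimate for the flux at the same time. A separate short argument removes his ceiling $1/(3-q)$ on the order of differentiability. In particular, the field belongs to $W^{1,2}_{\rm loc}$ when the datum belongs to $W^{1,q'}_{\rm loc}$.

## 1. Results and background

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, $1<q<2$ and $p=q/(q-1)>2$. Put
$$H_\gamma(z)=(|z|-1)_+^\gamma\frac z{|z|},\qquad H_\gamma(0)=0.$$
Let $f\in L^p_{\rm loc}(\Omega)$, and let $u\in W^{1,q}_{\rm loc}(\Omega)$ be a local weak solution of $-\operatorname{div}H_{q-1}(\nabla u)=f$. Write
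$$\sigma=H_{q-1}(\nabla u),\qquad V=H_{q/2}(\nabla u),\qquad\text{so that}\qquad |\sigma|^p=|V|^2\le|\nabla u|^q .$$
By density,
$$\int\sigma\cdot\nabla\varphi=\int f\varphi\qquad\text{for all compactly supported }\varphi\in W^{1,q}(\Omega).\tag{1}$$

For $h\in\mathbb R^n$ let $\delta_hv(x)=v(x+h)-v(x)$. For $0<\beta<1$, a function $v\in L^r_{\rm loc}(\Omega)$ belongs to $B^\beta_{r,\infty,\rm loc}(\Omega)$ if, on each compact subset of $\Omega$, $\|\delta_hv\|_{L^r}=O(|h|^\beta)$ as $h\to0$. On a ball $U$, the norm is
$$\|v\|_{B^\beta_{r,\infty}(U)}=\|v\|_{L^r(U)}+\sup_{h\ne0}|h|^{-\beta}\|\delta_hv\|_{L^r(U\cap(U-h))}.$$

Fix concentric balls $B_R$ and $B'=B_{R+r_0}\Subset\Omega$, with $r_0>0$, and put $N=\|\nabla u\|_{L^q(B')}$. We treat two hypotheses together:

- **(a)** $f\in W^{1,p}_{\rm loc}(\Omega)$. In this case put $\alpha=1$ and $K=\|\nabla f\|_{L^p(B')}$.
- **(b)** $f\in B^\alpha_{p,\infty,\rm loc}(\Omega)$ with $0<\alpha<1$. In this case put $K=\|f\|_{B^\alpha_{p,\infty}(B')}$.

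Throughout, $C$ denotes a constant depending only on $q$.

**Theorem A** (Ambrosio [2, Theorems 1.1 and 1.2]). *Under (a) or (b), for all $|h|\le r_0$,*
$$\int_{B_{R/2}}\bigl(|\delta_hV|^2+|\delta_h\sigma|^p\bigr)\le C\left(KN|h|^{1+\alpha}+N^q\Bigl(\frac{|h|}R\Bigr)^{\frac2{3-q}}\right).\tag{2}$$
*Consequently $V\in B^\lambda_{2,\infty,\rm loc}(\Omega)$ and $\sigma\in B^{2\lambda/p}_{p,\infty,\rm loc}(\Omega)$, where*
$$\lambda=\min\Bigl\{\frac{1+\alpha}2,\frac1{3-q}\Bigr\}.$$
*In case (a), $\lambda=1/(3-q)$.*

The assertions about $V$ form the main theorem of [2]. It is stated there for coordinate increments, with $r_0<\frac12\operatorname{dist}(B_R,\partial\Omega)$ and a constant $C(R,q,n)$.

**Theorem B.** *Estimate (2) also holds with the exponent $2/(3-q)$ replaced by $2$. Consequently*
$$V\in W^{1,2}_{\rm loc}(\Omega)\ \text{ under (a)},\qquad V\in B^{(1+\alpha)/2}_{2,\infty,\rm loc}(\Omega)\ \text{ under (b)},$$
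*and $\sigma\in B^{(1+\alpha)/p}_{p,\infty,\rm loc}(\Omega)$ in both cases.*

### Previous work

For $q\ge2$, Brasco, Carlier and Santambrogio [5, Theorem 4.2] proved $V\in W^{1,2}_{\rm loc}$ for Sobolev data. Ambrosio [2, Theorem 4.1] obtained the order $(1+\alpha)/2$ for Besov data in the same range. For $1<q<2$, Theorem A is the best result for $V$ under (a) or (b) that I know of, and the proof in [2] is the only one I know. See also the survey [3].

Later second-order results concern other quantities.

- Ambrosio, Grimaldi and Passarelli di Napoli [4] prove $W^{1,2}_{\rm loc}$ regularity under weaker assumptions on $f$. Their field vanishes much faster than $V$ at the unit sphere, like $(|\nabla u|-1)_+^{q/2+p}$. Kim [7] determines sharp conditions on the datum for that field when $q>2$.
- Iandoli, Sciunzi and Vuono [6] prove weighted $L^2$ bounds for $\Delta_\infty u$ on $\{|\nabla u|>1\}$, when $f\in W^{1,1}_{\rm loc}\cap L^r_{\rm loc}$ with $r>n$.
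- Strong [9] studies the case $f=0$, with the unit ball replaced by a compact convex set. He expresses monotonicity in the flux variable (§2.3) and studies differentiability of the flux by difference quotients (§5).

### What is new

The first contribution is the short proof of the whole of Theorem A in Section 2. The test function is the usual one, also used in [2]. The simplification is to regard everything as a function of the flux $\sigma$, whose natural exponent $p$ is larger than $2$. No negative powers then occur, and the cutoff term can be absorbed directly. This removes the following parts of the original proof:

- the Acerbi–Fusco inequalities for singular weights [2, Lemma 2.2];
- the two-sided comparison of the maps $H_\gamma$ [2, Lemma 2.3];
- the case analysis for monotonicity [2, Lemma 2.5];
- the weighted interpolation estimate for the integral $I_2$, which is the central step in [2] and the source of the exponent $1/(3-q)$.

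The algebraic ingredients are known. The identity below combines a standard vector identity [8, Chapter 12] with projection onto the unit ball, a device used in [2, 5, 9]. A pointwise bound of $|\delta_h\sigma|^p$ by $C|\delta_hV|^2$ is implicit in [2], but is used there only after the main theorem has been proved. In view of [9], I claim no priority for the argument of Section 2 when $f=0$.

The second contribution is Theorem B, which to my knowledge is new. It extends to $1<q<2$ the results for $V$ quoted above for $q\ge2$. Its proof, in Section 3, is not needed for Theorem A.

## 2. Proof of Theorem A

**Step 1: an identity.** For $a,b\in\mathbb R^n$ put
$$X=H_{q-1}(a),\qquad Y=H_{q-1}(b),\qquad m=\max\{|X|,|Y|\},\qquad M=(X-Y)\cdot(a-b).$$
Let $\hat a=a/\max\{1,|a|\}$ be the projection of $a$ onto the closed unit ball. Since $|X|^{p-1}=(|a|-1)_+$, we have
$$a=|X|^{p-2}X+\hat a,\qquad H_{q/2}(a)=|X|^{\frac p2-1}X,\qquad X=|X|\hat a,\qquad X\cdot\hat a=|X|,\tag{3}$$
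and likewise for $b$ and $Y$. Substituting into $M$ and expanding gives
$$
\begin{aligned}
2M={}&\bigl(|X|^{p-2}+|Y|^{p-2}\bigr)|X-Y|^2+\bigl(|X|^{p-2}-|Y|^{p-2}\bigr)\bigl(|X|^2-|Y|^2\bigr)\\
&+2\bigl(|X|+|Y|\bigr)\bigl(1-\hat a\cdot\hat b\bigr).
\end{aligned}\tag{4}
$$
Since $p>2$, all three terms are nonnegative. In particular $m^{p-2}|X-Y|^2\le2M$.

For $\gamma>1$, the differential of $z\mapsto|z|^{\gamma-1}z$ has norm $\gamma|z|^{\gamma-1}$. This map is therefore $\gamma m^{\gamma-1}$-Lipschitz on $\{|z|\le m\}$. Taking $\gamma=p/2$, and using also $|X-Y|\le2m$, we obtain
$$|H_{q/2}(a)-H_{q/2}(b)|^2+|X-Y|^p\le Cm^{p-2}|X-Y|^2\le CM.\tag{5}$$

**Step 2: testing the equation.** Let $|h|\le r_0$. The formula $\delta_hv=\int_0^1h\cdot\nabla v(\cdot+th)\,dt$ for Sobolev functions, and the definition of the Besov norm in case (b), give
$$\|\delta_hu\|_{L^q(B_R)}\le N|h|,\qquad\|\delta_hf\|_{L^p(B_R)}\le K|h|^\alpha.\tag{6}$$
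By rescaling a fixed radial profile, choose $\xi\in C_c^\infty(B_R)$ with $0\le\xi\le1$, $\xi=1$ on $B_{R/2}$ and $|\nabla\xi|\le C/R$. Define
$$E(h)=\int\xi^2\,\delta_h\sigma\cdot\delta_h\nabla u .$$
Hölder's inequality gives $E(h)\le4N^q<\infty$, and (5) gives
$$\int\xi^2\bigl(|\delta_hV|^2+|\delta_h\sigma|^p\bigr)\le CE(h).\tag{7}$$
Let $\varphi=\xi^2\delta_hu$. Testing (1) with $\varphi(\cdot-h)-\varphi$ yields
$$E(h)=\int\xi^2\,\delta_hf\,\delta_hu-\int\delta_h\sigma\cdot\nabla(\xi^2)\,\delta_hu.\tag{8}$$
Since $\xi^p\le\xi^2$, (7) implies $\|\xi\,\delta_h\sigma\|_{L^p}\le CE(h)^{1/p}$. Hence, by Hölder's inequality and (6),
$$E(h)\le KN|h|^{1+\alpha}+C\,\frac{N|h|}R\,E(h)^{1/p}.$$
Young's inequality with exponents $q$ and $p$ now gives
$$E(h)\le C\Bigl(KN|h|^{1+\alpha}+N^q\bigl(|h|/R\bigr)^q\Bigr).\tag{9}$$

**Step 3: conclusion.** We have $q>2/(3-q)$, because $q(3-q)-2=(q-1)(2-q)>0$. So (7) and (9) imply (2) when $|h|\le R$. When $R<|h|\le r_0$, (2) holds because its left side is at most $CN^q$.

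The Besov memberships follow from (2) by covering any compact subset of $\Omega$ with finitely many balls $B_{R/2}$. ∎

## 3. Proof of Theorem B

We keep the notation of Section 2 and estimate the last term of (8) differently, by moving the difference off $\sigma$. The idea of taking the difference off the flux comes from the theory of the subquadratic $q$-Laplacian; see [1, 8].

This brings in increments of $\nabla u$, which the equation does not control inside the unit ball. However, they appear multiplied by $|\sigma|$, and identity (4) controls that product.

**Lemma.** *In the notation of Step 1,*
$$|X|\,|a-b|\le C\bigl(|a|^q+|b|^q\bigr)^{1/2}M^{1/2}.\tag{10}$$

*Proof.* Since $|\hat a-\hat b|^2\le2(1-\hat a\cdot\hat b)$, identity (4) gives
$$m^{p-2}|X-Y|^2+m|\hat a-\hat b|^2\le2M.$$
By (3), the Lipschitz bound of Step 1 with $\gamma=p-1$, and the Cauchy–Schwarz inequality,
$$m|a-b|\le(p-1)m^{p-1}|X-Y|+m|\hat a-\hat b|\le(p-1)(m^p+m)^{1/2}(2M)^{1/2}.$$
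Finally, $|X|^p+|X|=X\cdot a\le|a|^q$, and likewise for $Y$. Thus $m^p+m\le|a|^q+|b|^q$. ∎

*Proof of Theorem B.* Fix $0<r\le r_0$ and put
$$S=\sup_{|h|\le r}E(h)\le4N^q,\qquad\psi=\nabla(\xi^2).$$
Then $|\psi|\le C\xi/R$, and $\psi$ is $C/R^2$-Lipschitz. Let $|h|\le r$. Changing variables in the term containing $\sigma(x+h)$ gives
$$-\int\delta_h\sigma\cdot\psi\,\delta_hu=\int\sigma\cdot(\delta_{-h}\psi)\,\delta_{-h}u+\int\sigma\cdot\psi\,(\delta_hu+\delta_{-h}u)=:J_1+J_2 .$$

The integral $J_1$ extends only over $D=B_R\cup(B_R+h)$. For $x\in D$, the segment from $x$ to $x-h$ lies in $B'$. Hence $\|\delta_{-h}u\|_{L^q(D)}\le Nr$. Since also $\|\sigma\|_{L^p(B')}\le N^{q-1}$, we get
$$|J_1|\le C(r/R)^2N^q.$$

For $J_2$, note that almost everywhere in $B_R$,
$$\delta_hu+\delta_{-h}u=\int_0^1h\cdot\bigl(\delta_{th}\nabla u-\delta_{-th}\nabla u\bigr)\,dt .$$
Apply (10) with $a=\nabla u(x)$ and $b=\nabla u(x+th)$, and then the Cauchy–Schwarz inequality in $x$. This gives
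$$|J_2|\le\frac{Cr}R\int_{-1}^1\!\int\xi\,|\sigma|\,|\delta_{th}\nabla u|\,dx\,dt\le\frac{Cr}R\,N^{q/2}\int_{-1}^1E(th)^{1/2}\,dt\le\frac{Cr}R\,N^{q/2}S^{1/2}.$$

Insert these bounds and (6) into (8), and take the supremum over $|h|\le r$:
$$S\le KNr^{1+\alpha}+C(r/R)^2N^q+C(r/R)N^{q/2}S^{1/2}.$$
Since $S$ is finite, Young's inequality yields
$$S\le2KNr^{1+\alpha}+C(r/R)^2N^q.$$
Taking $r=|h|$ and using (7), we obtain
$$\int_{B_{R/2}}\bigl(|\delta_hV|^2+|\delta_h\sigma|^p\bigr)\le C\left(KN|h|^{1+\alpha}+N^q\,\frac{|h|^2}{R^2}\right)\qquad\text{for }|h|\le r_0 .$$

The Besov memberships follow as before. In case (a) the right side is $O(|h|^2)$, so the difference quotients of $V$ are bounded in $L^2(B_{R/2})$. Their weak limits are the distributional derivatives of $V$. Thus $V\in W^{1,2}(B_{R/2})$, and for $i=1,\dots,n$,
$$\int_{B_{R/2}}|\partial_iV|^2\le C\Bigl(\|\nabla f\|_{L^p(B')}\|\nabla u\|_{L^q(B')}+R^{-2}\|\nabla u\|_{L^q(B')}^q\Bigr).\qquad∎$$

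## References

1. E. Acerbi and N. Fusco, *Regularity for minimizers of non-quadratic functionals: the case $1<p<2$*, J. Math. Anal. Appl. **140** (1989), 115–135.
2. P. Ambrosio, *Besov regularity for a class of singular or degenerate elliptic equations*, J. Math. Anal. Appl. **505** (2022), 125636; arXiv:2104.02795.
3. P. Ambrosio, *Gradient regularity for strongly singular or degenerate elliptic and parabolic equations*, Bruno Pini Mathematical Analysis Seminar; arXiv:2511.05692.
4. P. Ambrosio, A. G. Grimaldi and A. Passarelli di Napoli, *On the second-order regularity of solutions to widely singular or degenerate elliptic equations*, arXiv:2401.13116.
5. L. Brasco, G. Carlier and F. Santambrogio, *Congested traffic dynamics, weak flows and very degenerate elliptic equations*, J. Math. Pures Appl. **93** (2010), 652–671.
6. F. Iandoli, B. Sciunzi and D. Vuono, *On the second-order regularity of widely degenerate elliptic systems*, arXiv:2607.12543.
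7. S. Kim, *Sharp source thresholds and higher-order Sobolev regularity for degenerate elliptic equations*, arXiv:2612.09698.
8. P. Lindqvist, *Notes on the Stationary $p$-Laplace Equation*, SpringerBriefs in Mathematics, Springer, 2019.
9. A. Strong, *Regularity of minimisers for the $p$-distance functional*, arXiv:2611.14450.
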